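\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Double twist knots coloured by a rectangle]
{A proof of the rectangular HOMFLY--PT formula\\ for double twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula for HOMFLY--PT polynomials of double twist knots coloured
by a rectangle that was conjectured by Kononov and Morozov and completed by
Kameyama, Nawata, Tao and Zhang. The same proof gives the Kauffman polynomials
coloured by a row, and shows that the underlying quantum $6j$-symbols are
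multivariable $q$-Racah polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Quantum knot invariants can be computed one colour at a time, but formulas valid
for a whole family of colours are scarce. For $\mathfrak{sl}_2$, the $6j$-symbols
are $q$-Racah polynomials \cite{kr}, and the coloured Jones polynomials of twist
knots were found by Habiro \cite{h} and Masbaum \cite{mas}. For HOMFLY--PT
polynomials coloured by a single row or column, the corresponding formulas were
proposed in \cite{immm,nrz}; proofs for twist knots and double twist knots are
given in \cite{ka,clz}.

Rectangles are the next case. Let $K(l,m)$ be the double twist knot, whose two
antiparallel twist regions contain $l$ and $m$ full twists. Signs are chosen so
that $K(1,1)$ is a trefoil and $K(1,-1)$ the figure-eight knot. Let $H$ be the
zero-framed HOMFLY--PT polynomial in the variables $A$ and $v$, coloured by the
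rectangle $k^n$ with $n$ rows and $k$ columns, and equal to $1$ on the unknot. Put
$\{x\}=x-x^{-1}$ and $[j]=\{v^j\}/\{v\}$. Morozov \cite{m1} and Kononov and Morozov
\cite{km} conjectured that
\begin{equation}\label{conj}
H(K(l,m))=\sum_{\nu\subset k^n}Z_\nu\,\frac{F^{(l)}_\nu F^{(m)}_\nu}{F^{(1)}_\nu},
\end{equation}
where $F_\nu^{(m)}$ does not depend on the rectangle and
\begin{equation}\label{za}
Z_\nu=\prod_{\square\in\nu}\frac{[n+c]\,[k-c]}{[h]^2}\,\{Av^{k+c}\}\{Av^{c-n}\}.
\end{equation}
Here $c$ and $h$ are the content and hook length of the box. Kameyama, Nawata, Tao
and Zhang \cite{kntz} then conjectured a closed expression for the twist factors.
In terms of Schur functions $\chi$ at $X=(1,v^{-2},v^{-4},\dots)$, cf.\ \cite{m2},
it reads
\begin{equation}\label{kntz}
F^{(m)}_\nu=\sum_{\mu\subset\nu}(\mathcal B^{m+1})_{\nu\mu},\qquad
\mathcal B_{\nu\mu}=(-1)^{|\nu|-|\mu|}\,
\frac{\chi_\mu(X)\,\chi_{\nu'/\mu'}(X)}{\chi_\nu(X)}\prod_{\square\in\nu}A^2v^{4c}.
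\end{equation}
As far as we know, these formulas have so far only been tested in examples when
$n,k\geq2$, even for the figure-eight knot.

We prove \eqref{conj}--\eqref{kntz} for all $n$, $k$, $l$ and $m$, cf.\ Theorem
\ref{tk}. They follow from an explicit formula for the $6j$-symbols, Theorem
\ref{ts}, which also gives the invariants of all two-bridge knots. Both theorems
hold as well for the symmetric powers of the vector representation of
$\mathfrak{so}_N$, that is, for Kauffman polynomials coloured by a row. These were
studied in \cite{nrs,wyzn}; the fusion matrix was computed in \cite{wyzn} for rows
of length one and two.

The starting point is that the quantum dimensions in $V\otimes V^*$, for these
colours $V$, are a special case of the terms in Warnaar's $C_n$ Jackson sum
\cite{w}. Rosengren \cite{ro} proved that sum by using a $2^n$-term identity twice.
It first expands a factor of the summand; then, after the summation index has been
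shifted by a vertical strip, it sums the strip out again. We run this argument with
one of Okounkov's interpolation polynomials \cite{ok} inserted in the sum. The
resulting evaluations, and the difference operator behind them, are contained in
the work of Rains \cite{ra}, and we claim no novelty for them.

What is new is the link to knots. We show that interpolation polynomials are
triangular in two opposite senses in the two channels of a four-ended tangle. This
makes the $6j$ pairing diagonal, and Rosengren's argument computes the diagonal.
For $\mathfrak{sl}_2$, such a basis is the one used by Habiro and Masbaum, and the
pair of opposite triangularities is familiar from Leonard pairs \cite{t}.
Interpolation polynomials of type $A$ were applied to $\mathfrak{gl}_N$ invariants
by Beliakova and Gorsky \cite{bg}. We do not treat the superpolynomial version of
\eqref{conj}, nor the conjecture of \cite{kntz} on arbitrary knots.

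\section{Notation and statement of results}

Fix positive integers $n$ and $k$. The letters $\kappa,\la,\mu,\nu$ denote
partitions with at most $n$ parts, and $\La_{nk}$ is the set of those contained in
$k^n$. We write $\la'$ for the conjugate of $\la$ and
$\eta(\la)=\sum_i(i-1)\la_i$. By $\mu\leq\la$ we mean that
$\mu_1+\dots+\mu_r\leq\la_1+\dots+\la_r$ for all $r$; the sizes may differ. Let
$(z;q)_j=(z;q)_\infty/(zq^j;q)_\infty$ for $j\in\Z$, and
\begin{gather*}
(z)_\la=\prod_{(i,j)\in\la}(1-zq^{j-1}t^{1-i}),\qquad
(z_1,\dots,z_r)_\la=(z_1)_\la\dotsm(z_r)_\la,\\
C^-_\la(z)=\prod_{(i,j)\in\la}(1-zq^{\la_i-j}t^{\la_j'-i}),\qquad
C^+_\la(z)=\prod_{(i,j)\in\la}(1-zq^{\la_i+j-1}t^{2-\la_j'-i}).
\end{gather*}
With a third parameter $s$, we put
$$a=s^2t^{2n-2},\qquad x_i(\la)=st^{n-i}q^{\la_i},\qquad
\theta_\la=\prod_{i=1}^n(st^{n-i})^{2\la_i}q^{\la_i^2}
=a^{|\la|}q^{|\la|+2\eta(\la')}t^{-2\eta(\la)}.$$

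A Laurent polynomial in $x_1,\dots,x_n$ is called symmetric if it is invariant
under permutations and inversions of the variables. It has degree at most $\nu$ if
it is a combination of orbit sums $m_\kappa$ with $\kappa\leq\nu$. Let $I_\nu$ be
Okounkov's interpolation polynomial, denoted $\bar P_\nu^{*(n)}(x;q,t,s)$ in
\cite{ra}, and let
$$J_\nu(\la)=(st^{n-1})^{|\nu|}I_\nu(x(\la)).$$
We need the following facts from \cite{ok} and \cite[\S3]{ra}. The polynomial
$I_\nu$ is symmetric, of degree at most $\nu$, with leading term $m_\nu$, and
\begin{equation}\label{van}J_\nu(\la)=0\quad\text{unless }\nu\subset\la.\end{equation}
By Okounkov's combinatorial formula, its coefficients are Laurent polynomials in
$q,t,s$ divided by products of factors $1-q^it^j$ with $i,j\geq0$, and
$J_\nu(\la)$ is a polynomial in $a$ of degree at most $|\nu|$. Finally,
\begin{align}
\label{diag}J_\nu(\nu)&=q^{-|\nu|-2\eta(\nu')}t^{\eta(\nu)}C^-_\nu(q)\,C^+_\nu(a),\\
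\label{rect}J_\nu(k^n)&=(-1)^{|\nu|}q^{-\eta(\nu')}t^{2\eta(\nu)}\,
\frac{(t^n,q^{-k},aq^kt^{1-n})_\nu}{C^-_\nu(t)}.
\end{align}
By \eqref{van} and \eqref{diag}, any function on partitions has a unique expansion
in the $J_\nu$. For the same reason, a symmetric polynomial of degree at most $\nu$
that vanishes at all $x(\la)$ with $\la\not\supset\nu$ is a multiple of $I_\nu$.

We work in the ribbon category of finite-dimensional $U_v(\mathfrak g)$-modules
\cite{bk}, with $v$ an indeterminate, $(e_i,e_j)=\delta_{ij}$ and $q=v^2$. Two
cases are considered.
\begin{itemize}
\item[(A)] $\mathfrak g=\mathfrak{sl}_N$ with $N\geq2n$, and $V$ has highest weight
$k(e_1+\dots+e_n)$. Here $\gamma_i=e_i-e_{N+1-i}$, $t=v^2$ and $s=v^{N+1-2n}$.
\item[(O)] $\mathfrak g=\mathfrak{so}_N$ with $N\geq5$, and $V$ has highest weight
$ke_1$. Here $n=2$, $\gamma_1=e_1+e_2$, $\gamma_2=e_1-e_2$, $t=v^{N-4}$ and $s=v$.
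\end{itemize}
In both cases, the classical tensor product rules give
$$V\otimes V^*\simeq V^*\otimes V\simeq\bigoplus_{\la\in\La_{nk}}V_\la,$$
where $V_\la$ is the self-dual simple module with highest weight
$\hat\la=\sum_i\la_i\gamma_i$. The parameters have been chosen so that
\begin{equation}\label{par}
v^{(\hat\la+\rho,\gamma_i)}=x_i(\la),\qquad v^{(\hat\la,\hat\la+2\rho)}=\theta_\la.
\end{equation}
In particular, $\theta_\la$ is the ribbon twist on $V_\la$. We write $d_V$ and
$d_\la$ for the quantum dimensions of $V$ and $V_\la$.

Both $\End(V\otimes V^*)$ and $\End(V^*\otimes V)$ are thus identified with the
algebra of functions on $\La_{nk}$, the projection on $V_\mu$ being the delta
function $\delta_\mu$. Rotating a diagram by a quarter turn gives a map
$$S:\End(V\otimes V^*)\rightarrow\End(V^*\otimes V).$$
A half turn is the identity, since the $V_\la$ are self-dual, so the direction of
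rotation is immaterial. The matrix elements of $S$ are the $6j$-symbols in question.

\begin{theorem}\label{ts}
In the cases {\rm(A)} and {\rm(O)},
$$(S\delta_\mu)(\la)=(S^{-1}\delta_\mu)(\la)=\frac{d_\mu}{d_V}\,R(\la,\mu),\qquad
R(\la,\mu)=\sum_{\nu\subset\la\cap\mu}\frac{J_\nu(\la)J_\nu(\mu)}{M_\nu},$$
where
$$M_\nu=q^{-|\nu|-2\eta(\nu')}t^{2\eta(\nu)}\,\frac{C^-_\nu(q)}{C^-_\nu(t)}\,
(t^n,q^{-k},aq^{k+1},at^{1-n})_\nu.$$
\end{theorem}

The sum $R$ is Okounkov's binomial formula for a Koornwinder polynomial, here a
multivariable $q$-Racah polynomial of van Diejen and Stokman \cite{ds}. For $n=1$
it is a balanced ${}_4\phi_3$.

Let $H$ now denote the zero-framed invariant coloured by $V$, divided by $d_V$. For
$N$ large it specializes the coloured HOMFLY--PT polynomial at $A=v^N$ in case (A),
and the coloured Kauffman polynomial in case (O). These specializations determine
the two polynomials. Define numbers $F_\nu^{(m)}$, independent of $k$, by the
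triangular system
\begin{equation}\label{fdef}
\theta_\la^m=\sum_{\nu\subset\la}F^{(m)}_\nu\,G_\nu(\la),\qquad
G_\nu=\frac{t^{\eta(\nu)}}{a^{|\nu|}C^-_\nu(q)}\,J_\nu .
\end{equation}

\begin{theorem}\label{tk}
In the cases {\rm(A)} and {\rm(O)}, the identity \eqref{conj} holds for all
$l,m\in\Z$, with
\begin{equation}\label{z}
Z_\nu=(-a)^{-|\nu|}q^{-\eta(\nu')}t^{3\eta(\nu)}\,
\frac{(t^n,q^{-k},aq^{k+1},at^{1-n})_\nu}{C^-_\nu(q)\,C^-_\nu(t)}.
\end{equation}
One has $F_\nu^{(-1)}=1$ and $F_\nu^{(1)}=\prod_{(i,j)\in\nu}(-aq^jt^{1-i})$. In case
{\rm(A)}, $Z_\nu$ and $F^{(m)}_\nu$ are given by \eqref{za} and \eqref{kntz}.
\end{theorem}

For instance, the invariant of the figure-eight knot is $\sum_\nu Z_\nu$. In case
(O) with $k=1$, the three terms add up to
$1+(1+\{v\}^2)\{\alpha\}(\{\alpha\}-\{v\})$, where $\alpha=v^{N-1}$. This is the
Dubrovnik polynomial of that knot. General two-bridge knots are covered by
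\eqref{two} below.

The $2^n$-term identity that we need is a limit of Warnaar's identity
\cite[Lemma 2.2]{ro}, written in the symmetric form of \cite{ra}. For
$\si\in\{\pm1\}^n$, let
$$\Phi_\si(x;u,u')=\prod_{i=1}^n
\frac{(1-ux_i^{\si_i})(1-u'x_i^{\si_i})}{1-x_i^{2\si_i}}
\prod_{1\leq i<j\leq n}\frac{1-tx_i^{\si_i}x_j^{\si_j}}{1-x_i^{\si_i}x_j^{\si_j}}.$$

\begin{lemma}\label{l}
One has $\sum_\si\Phi_\si(x;u,u')=\prod_{i=1}^n(1-uu't^{n-i})$. More generally,
$\sum_\si\Phi_\si(x;u,u')\,m_\nu(q^{\si/2}x)$ is a symmetric polynomial of degree at
most $\nu$, in which $m_\nu$ has the coefficient
$q^{-|\nu|/2}\prod_{i=1}^n(1-uu'q^{\nu_i}t^{n-i})$.
\end{lemma}

\section{Summation formulas}

In this section $q$, $t$ and $s$ are generic and $|q|<1$. A tilde indicates that $s$
has been replaced by $q^{1/2}s$, and hence $a$ by $qa$.

We begin with Lemma \ref{l}. The sum is invariant under signed permutations, and
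has at most simple poles along the mirrors $x_i=x_j^{\pm1}$ and $x_i=\pm1$. An
invariant function cannot have a simple pole along a mirror, so the sum is a
Laurent polynomial. Each $\Phi_\si$ is a power series in
$x_2/x_1,\dots,x_n/x_{n-1},1/x_n$ with constant term
$\prod_{i:\,\si_i=1}(-uu't^{n-i})$. This gives both the degree and the leading
coefficient.

Given $\si$, let $\ep_i=(1-\si_i)/2$, so that $q^{\si/2}x(\la)=\tilde x(\la-\ep)$.
The coefficient $\Phi_\si(x(\la);s,u)$ vanishes unless $\la-\ep$ is a partition,
because of the factors $1-s/x_n$ and $1-tx_{i+1}/x_i$. Hence
$$(\mathcal D_uf)(\la)=\sum_\si\Phi_\si(x(\la);s,u)\,f(\la-\ep)$$
defines an operator on functions on partitions. By \eqref{van},
$\mathcal D_u\tilde J_\nu$ vanishes unless $\nu\subset\la$. Lemma \ref{l} and the
characterization of $I_\nu$ therefore give
\begin{equation}\label{dj}
\mathcal D_u\tilde J_\nu=\prod_{i=1}^n(1-suq^{\nu_i}t^{n-i})\,J_\nu.
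\end{equation}

\begin{proposition}\label{pe}
With $\beta_\nu=(-q)^{|\nu|}q^{\eta(\nu')}/C^-_\nu(q)$, one has
$$\theta=\sum_\nu\beta_\nu J_\nu,\qquad\theta^{-1}=\sum_\nu G_\nu,\qquad
\delta_\emptyset=\sum_\nu\frac{\beta_\nu}{(aq)_\nu}\,J_\nu.$$
\end{proposition}

\begin{proof}
The expansion coefficients are rational functions of $a$, and a rational function
invariant under $a\mapsto qa$ is constant. We have
$$\tilde\theta_{\la-\ep}=\theta_\la\prod_{i=1}^n\frac{x_i(\la)^{\si_i}}{st^{n-i}},
\qquad\sum_\si\Phi_\si(x;s,0)\prod_{i=1}^nx_i^{\si_i}=\prod_{i=1}^nst^{n-i},$$
the second identity being the coefficient of $(u')^n$ in Lemma \ref{l}. Thus
$\mathcal D_0\tilde\theta=\theta$. Since $\mathcal D_0\tilde J_\nu=J_\nu$, the
coefficients of $\theta$ do not depend on $a$. In the expansion of $\theta_\nu$, only
the term containing $J_\nu(\nu)$ contributes to $a^{|\nu|}$. By \eqref{diag}, the
coefficient of $a^{|\nu|}$ in $J_\nu(\nu)$ is
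$(-1)^{|\nu|}q^{\eta(\nu')}t^{-2\eta(\nu)}C^-_\nu(q)$. This proves the first
expansion.

Inverting $q$, $t$ and $s$ fixes $I_\nu$. It takes $\theta$ to $\theta^{-1}$, $J_\nu$
to $a^{-|\nu|}J_\nu$ and $\beta_\nu$ to $t^{\eta(\nu)}/C^-_\nu(q)$, which proves the
second expansion.

For the third, let $u=qst^{n-1}$. If $\la=\ep\neq\emptyset$ is a partition, then
$\si_1=-1$ and $x_1(\la)=u$, so that $\Phi_\si(x(\la);s,u)=0$. Together with Lemma
\ref{l} at $\la=\emptyset$, this shows that
$\mathcal D_u\delta_\emptyset=\prod_i(1-aqt^{1-i})\,\delta_\emptyset$. By \eqref{dj},
the coefficient of $J_\nu$ in $\delta_\emptyset$ is then a constant divided by
$(aq)_\nu$. At $a=0$ we have $\theta=\delta_\emptyset$, while $J_\nu(\nu)\neq0$. So the
constant is $\beta_\nu$.
\end{proof}

Next we introduce parameters $u_0=s,u_1,u_2,u_3$ with $su_1t^{n-1}=q^{-k}$, and put
$$b_0=su_1u_2u_3t^{2n-2},\qquad b_2=su_2t^{n-1},\qquad b_3=su_3t^{n-1}.$$
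Let $\Delta$ be Koornwinder's density
$$\Delta(x)=\prod_{i=1}^n\frac{(x_i^{\pm2};q)_\infty}{\prod_{r=0}^3(u_rx_i^{\pm1};q)_\infty}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty},$$
where a product over all signs is understood. For $\la\in\Z^n$, the quotient
$\Delta(q^\la x)/\Delta(x)$ is the rational function
\begin{multline}\label{wt}
\prod_{i=1}^n\left(\frac{qt^{2i-2}}{b_0}\right)^{\la_i}
\frac{1-q^{2\la_i}x_i^2}{1-x_i^2}\prod_{r=0}^3\frac{(u_rx_i;q)_{\la_i}}{(qx_i/u_r;q)_{\la_i}}\\
\times\prod_{i<j}\prod_\pm\frac{1-q^{\la_i\pm\la_j}x_ix_j^{\pm1}}{1-x_ix_j^{\pm1}}\,
\frac{(tx_ix_j^{\pm1};q)_{\la_i\pm\la_j}}{(qx_ix_j^{\pm1}/t;q)_{\la_i\pm\la_j}}.
\end{multline}
We denote its value at $x=x(\emptyset)$ by $w_\la$. This value is finite, and it
vanishes unless $\la\in\La_{nk}$. It is a limit of the summand in
\cite[Theorem 2.1]{ro}.

\begin{proposition}\label{ps}
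The sums $\Sigma_\nu=\sum_{\la\in\La_{nk}}w_\la J_\nu(\la)$ satisfy
$$\frac{\Sigma_\nu}{\Sigma_\emptyset}=(-1)^{|\nu|}q^{-\eta(\nu')}t^{2\eta(\nu)}\,
\frac{(t^n,q^{-k},b_2,b_3)_\nu}{C^-_\nu(t)\,(b_0)_\nu}.$$
\end{proposition}

\begin{proof}
Consider the substitution
\begin{equation}\label{sub}(s,u_1,u_2,u_3)\mapsto(zs,u_1/z,u_2/z,zu_3).\end{equation}
It fixes $k$, $b_0$ and $b_2$, and multiplies $b_3$ by $z^2$. We extend the tilde
notation to mean \eqref{sub} with $z=q^{1/2}$. Then
$$\Delta(x)\,\Phi_\si(x;s,u_3)
=\tilde\Delta(q^{\si/2}x)\,\Phi_{-\si}(q^{\si/2}x;\tilde u_1,\tilde u_2).$$
By symmetry it is enough to check this for $\si=(1,\dots,1)$, where it holds factor
by factor. Replace $x$ by $q^\la x$, divide by the case $\la=0$, $\si=(1,\dots,1)$,
and put $x=x(\emptyset)$. We obtain
\begin{equation}\label{adj}
w_\la\,\Phi_\si(x(\la);s,u_3)=C\,\tilde w_{\mu}\,
\Phi_{-\si}(\tilde x(\mu);\tilde u_1,\tilde u_2),\qquad\mu=\la-\ep,
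\end{equation}
for all $\la\in\Z^n$, with a finite non-zero constant $C$.

Now comes Rosengren's step. We expand $J_\nu$ by \eqref{dj}, change the summation
index from $\la$ to $\mu$ using \eqref{adj}, and evaluate the inner sum by Lemma
\ref{l}:
\begin{align*}
\prod_{i=1}^n(1-b_3q^{\nu_i}t^{1-i})\,\Sigma_\nu
&=\sum_{\la,\si}w_\la\,\Phi_\si(x(\la);s,u_3)\,\tilde J_\nu(\la-\ep)\\
&=C\sum_\mu\tilde w_\mu\tilde J_\nu(\mu)\sum_\si\Phi_{-\si}(\tilde x(\mu);\tilde u_1,\tilde u_2)\\
&=C\prod_{i=1}^n(1-\tilde u_1\tilde u_2t^{n-i})\,\tilde\Sigma_\nu.
\end{align*}
Dividing by the case $\nu=\emptyset$ shows that
$\Sigma_\nu/(\Sigma_\emptyset\,(b_3)_\nu)$ is invariant under \eqref{sub} for
$z=q^{1/2}$. Being rational, it is invariant for all $z$.

We may therefore move to the locus $u_1u_2t^{n-1}=1$, on which $b_3=b_0$ and
$b_2=aq^kt^{1-n}$. There $qx_i(\emptyset)/u_2=q^{1-k}t^{n-i}$, so $w_\la$ has a pole
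for $\la=k^n$ and for no other $\la\in\La_{nk}$. In particular $\Sigma_\emptyset$ is not
identically zero, and $\Sigma_\nu/\Sigma_\emptyset$ reduces to $J_\nu(k^n)$. The result
follows from \eqref{rect}.
\end{proof}

\section{Proof of Theorems \ref{ts} and \ref{tk}}

We return to the cases (A) and (O). As $q$, $t$ and $s$ are positive powers of $v$,
the polynomials $I_\nu$ and Proposition \ref{pe} specialize without difficulty.
Moreover, $J_\nu(\nu)$, $M_\nu$ and $(aq)_\nu$ are non-zero for $\nu\in\La_{nk}$. Thus
the $J_\nu$ with $\nu\in\La_{nk}$ form a basis for the functions on $\La_{nk}$.

We first claim that $d_\la=w_\la$ when $u_1u_2=q$ and $u_3=s$. For these parameters,
$$b_0=aq,\qquad b_2=aq^{k+1},\qquad b_3=at^{1-n},$$
and the factors with $r=1,2$ in \eqref{wt} cancel. Write $x_i=x_i(\emptyset)$. Weyl's
formula reads
$$d_\la=\prod_{i=1}^nx_i^{-2\la_i}\prod_{\alpha>0}
\frac{1-q^{(\hat\la,\alpha)}q^{(\rho,\alpha)}}{1-q^{(\rho,\alpha)}},$$
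and the positive roots on which $\hat\la$ does not vanish identically fall into three
classes.
\begin{itemize}
\item For $\alpha=\gamma_i$, we have $(\hat\la,\alpha)=2\la_i$ and
$q^{(\rho,\alpha)}=x_i^2$.
\item On the roots with $(\hat\la,\alpha)=\la_i\pm\la_j$, the number $q^{(\rho,\alpha)}$
takes the value $z=x_ix_j^{\pm1}$, and in addition the values
$qz/t,q^2z/t,\dots,tz/q$. There are $2$ such roots in case (A) and $N-4$ in case (O).
\item On the roots with $(\hat\la,\alpha)=\la_i$, it runs twice through
$qx_i/s,q^2x_i/s,\dots,sx_i/q$. This list is empty when $s=v$.
\end{itemize}
Multiplying the contributions gives \eqref{wt}, as claimed. Since
$\sum_\la d_\la=d_V^2$, Proposition \ref{ps} becomes
\begin{equation}\label{mean}
\sum_{\la\in\La_{nk}}d_\la J_\nu(\la)=d_V^2\,\frac{\beta_\nu M_\nu}{(aq)_\nu}.
\end{equation}

By \eqref{van}, $J_\nu$ is supported on partitions above $\nu$. After a quarter turn,
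the opposite is true.

\begin{lemma}\label{lt}
The functions $SJ_\nu$ and $S^{-1}J_\nu$ vanish at $\mu$ unless $\mu\leq\nu$.
\end{lemma}

\begin{proof}
For a module $W$, let $L_W$ be the tangle consisting of the two vertical strands $V$
and $V^*$, encircled by a loop coloured by $W$. With a suitable orientation of the
loop, the Hopf link formula \cite[\S3.3]{bk} says that it acts on $V_\la$ by
$$L_W(\la)=\sum_\xi\dim W_\xi\;v^{2(\xi,\hat\la+\rho)},$$
the sum being over the weights of $W$. Note that $L_{W\otimes W'}=L_WL_{W'}$. A
vertical plane between the two strands meets the loop in two points. Hence the
rotated tangle factors through $W\otimes W^*$, and $S^{\pm1}L_W$ vanishes at $\mu$
unless $V_\mu$ occurs in $W\otimes W^*$.

In case (A), let $W_j$ be the $j$th exterior power of the vector representation,
$1\leq j\leq n$. By \eqref{par}, $L_{W_j}(\la)$ is the $j$th elementary symmetric
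function of $x_1(\la)^{\pm1},\dots,x_n(\la)^{\pm1}$ and $N-2n$ constants. In case (O),
let $W_1$ be the spin representation (the sum of both half-spin representations if $N$
is even) and $W_2$ the vector representation. Then $L_{W_1}$ is a non-zero multiple of
$m_{(1)}(x(\la))$, and $L_{W_2}$ is $m_{(1,1)}(x(\la))$ plus a constant.

In both cases, $L_{W_j}$ is a symmetric polynomial in $x(\la)$ of degree at most $1^j$,
with non-zero leading coefficient. Also, every weight $\xi$ of $W_j$ satisfies
\begin{equation}\label{bd}
|(\xi,\gamma_1+\dots+\gamma_r)|\leq\min(j,r),\qquad1\leq r\leq n.
\end{equation}
It follows that $J_\nu$ is a linear combination of functions $L_W$, where
$W=W_{\kappa'_1}\otimes W_{\kappa_2'}\otimes\dotsm$ and $\kappa\leq\nu$. If $V_\mu$
occurs in $W\otimes W^*$, then $\hat\mu$ is a difference of two weights of $W$. By
\eqref{bd},
$$2(\mu_1+\dots+\mu_r)=(\hat\mu,\gamma_1+\dots+\gamma_r)
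\leq2\sum_j\min(\kappa_j',r)=2(\kappa_1+\dots+\kappa_r).$$
Thus $\mu\leq\kappa\leq\nu$.
\end{proof}

For $f\in\End(V\otimes V^*)$ and $g\in\End(V^*\otimes V)$, let
$\langle f,g\rangle=\tr(g\circ Sf)$, where $\tr$ is the quantum trace. The same closed
diagram, viewed on the sphere, represents $\tr(f\circ S^{-1}g)$. Therefore
\begin{equation}\label{pair}
\langle f,g\rangle=\sum_\mu d_\mu\,(Sf)(\mu)\,g(\mu)
=\sum_\mu d_\mu\,f(\mu)\,(S^{-1}g)(\mu).
\end{equation}
Take $f=J_\nu$ and $g=J_\kappa$. By Lemma \ref{lt} and \eqref{van}, the first sum
vanishes unless $\kappa\leq\nu$, and the second vanishes unless $\nu\leq\kappa$. So the
pairing is diagonal.

To find the diagonal, note that $\delta_\emptyset$ is the cup-cap diagram divided by
$d_V$. Its rotation $S\delta_\emptyset$ is thus the constant function $1/d_V$. Expanding
$\delta_\emptyset$ by Proposition \ref{pe}, we get
$$\frac{\beta_\nu}{(aq)_\nu}\,\langle J_\nu,J_\nu\rangle
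=\langle\delta_\emptyset,J_\nu\rangle=\frac1{d_V}\sum_\la d_\la J_\nu(\la).$$
Comparison with \eqref{mean} yields
\begin{equation}\label{orth}
\langle J_\nu,J_\kappa\rangle=\delta_{\nu\kappa}\,d_VM_\nu,\qquad\nu,\kappa\in\La_{nk}.
\end{equation}

Let $R_\mu=R(\,\cdot\,,\mu)$. By \eqref{orth}, the identities
$\langle f,R_\mu\rangle=\langle R_\mu,f\rangle=d_Vf(\mu)$ hold for $f=J_\kappa$, and hence
for all $f$. In view of \eqref{pair}, they say that
$S^{\mp1}R_\mu=(d_V/d_\mu)\,\delta_\mu$. This proves Theorem \ref{ts}.

We turn to knots. Start with $m_1$ full twists on two antiparallel strands, rotate the
tangle by a quarter turn, add $m_2$ full twists, and so on up to $m_r$. The closure
$K(m_1,\dots,m_r)$ is the two-bridge link with continued fraction
$2m_r-1/(2m_{r-1}-\dotsb)$. Every two-bridge knot has such an even expansion, and $r=2$
gives the double twist knots.

The ribbon twist $\theta$ of $V\otimes V^*$ consists of a full twist of the two strands
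and a curl on each of them. The curls are positive, whereas the two crossings are
negative because the strands are antiparallel. Hence, if each full twist is represented
by $\theta$, the diagram has writhe zero. Theorem \ref{ts} now gives, for any two-bridge
knot,
\begin{equation}\label{two}
H(K(m_1,\dots,m_r))=\frac1{d_V^{\,r}}\sum_{\la^1,\dots,\la^r\in\La_{nk}}\,
\prod_{i=1}^rd_{\la^i}\theta_{\la^i}^{m_i}\prod_{i=1}^{r-1}R(\la^i,\la^{i+1}).
\end{equation}

For $r=2$ we have $H(K(l,m))=\langle\theta^l,\theta^m\rangle/d_V$. By \eqref{fdef} and
\eqref{orth}, this equals
$$\sum_{\nu\in\La_{nk}}M_\nu\,\frac{t^{2\eta(\nu)}}{a^{2|\nu|}C^-_\nu(q)^2}\,
F^{(l)}_\nu F^{(m)}_\nu.$$
Proposition \ref{pe} shows that $F^{(-1)}_\nu=1$ and
$F^{(1)}_\nu=(-aq)^{|\nu|}q^{\eta(\nu')}t^{-\eta(\nu)}$. The coefficient of
$F^{(l)}_\nu F^{(m)}_\nu$ above is then $Z_\nu/F_\nu^{(1)}$, with $Z_\nu$ as in \eqref{z}.
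This proves Theorem \ref{tk} except for its last sentence.

\section{The twist matrix}

It remains to recover \eqref{za} and \eqref{kntz} in case (A), where $t=q=v^2$ and
$aq=A^2$. The numerator of \eqref{z} is then
$$\prod_{\square\in\nu}(1-q^{n+c})(1-q^{c-k})(1-A^2q^{k+c})(1-A^2q^{c-n}),$$
and $C^-_\nu(q)=C^-_\nu(t)=\prod_{\square\in\nu}(1-q^h)$. We use $1-x^2=-x\{x\}$ together
with
$$\sum_{\square\in\nu}c=\eta(\nu')-\eta(\nu),\qquad
\sum_{\square\in\nu}h=|\nu|+\eta(\nu)+\eta(\nu').$$
All signs and powers cancel, leaving \eqref{za}. Similarly,
$\theta_\nu=\prod_{\square\in\nu}A^2v^{4c}$.

For the twist factors, we compute multiplication by $\theta$ in the basis $G_\nu$. Let
$$\psi_j(y)=(-s)^{-j}q^{-\binom{j+1}2}\prod_{i=0}^{j-1}
\left(y+y^{-1}-sq^i-s^{-1}q^{-i}\right),\qquad\vartheta_j=s^{2j}q^{j^2}.$$
Since $\chi_{1^j}(X)=(-q)^j/(q;q)_j$, the first expansion in Proposition \ref{pe} for
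$n=1$ is the case $r=0$ of
\begin{equation}\label{one}
\vartheta_\ell\,\psi_r(sq^\ell)
=\sum_{j\geq0}(-1)^j\chi_{1^j}(X)\,\vartheta_{r+j}\,\psi_{r+j}(sq^\ell),
\qquad\ell,r\geq0.
\end{equation}
If $\ell<r$, both sides vanish. If $\ell\geq r$, replace $(s,\ell)$ by $(sq^r,\ell-r)$ in
the case $r=0$, and multiply by $\vartheta_r\psi_r(sq^\ell)$.

Now consider
$$\Psi_\nu(\la)=\frac{\det\big(\psi_{\nu_j+n-j}(x_i(\la))\big)_{i,j=1}^n}
{\det\big(\psi_{n-j}(x_i(\la))\big)_{i,j=1}^n}.$$
This is a symmetric polynomial in $x(\la)$ of degree at most $\nu$. It vanishes unless
$\nu\subset\la$, since $\psi_r(sq^\ell)=0$ for $r>\ell$. Comparing leading coefficients
gives
$$\Psi_\nu=(-a)^{-|\nu|}q^{\eta(\nu)-\eta(\nu')-|\nu|}J_\nu.$$
As $\chi_\nu(X)=(-1)^{|\nu|}q^{|\nu|+\eta(\nu')}/C^-_\nu(q)$, this means that
$G_\nu=\chi_\nu(X)\Psi_\nu$.

Finally, $\theta_\la=\prod_i\vartheta_{\la_i+n-i}/\vartheta_{n-i}$. Apply \eqref{one} to each
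entry of the determinant, and use the Cauchy--Binet formula and the dual Jacobi--Trudi
identity. The result is
$$\theta\,\Psi_\mu=\sum_{\nu\supset\mu}(-1)^{|\nu|-|\mu|}\chi_{\nu'/\mu'}(X)\,
\theta_\nu\,\Psi_\nu,$$
that is, $\theta\,G_\mu=\sum_\nu\mathcal B_{\nu\mu}G_\nu$. By \eqref{fdef}, it follows that
$F^{(m+1)}=\mathcal BF^{(m)}$ for all $m\in\Z$. The matrix $\mathcal B$ is triangular and
invertible, and $F_\nu^{(-1)}=1$, so we obtain \eqref{kntz}. The expressions \eqref{za} and
\eqref{kntz} depend on $N$ only through $A=v^N$. Hence \eqref{conj}, being valid for all
$N\geq2n$, holds identically in $A$ and $v$.

\end{document}
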